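\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=60pt]{geometry}

\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\MS}{\textsc{Max-SAT}}

\title{Parsimony, likelihood and exhaustive search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic tree on $n$ taxa is commonly inferred from $m$ characters by optimising parsimony, likelihood or compatibility (the number of convex characters). Many problems that \emph{compare} given trees can be solved in time $O(c^n)$, but the known exact algorithms for these three \emph{inference} problems essentially visit all $(2n-5)!!=n^{(1-o(1))n}$ trees. We give two reasons for this. First, we show that an algorithm with running time $n^{cn}\cdot\poly(m)$ for any of the three problems would solve \MS, on $N$ variables and polynomially many clauses of arbitrary width, in time $O(2^{(c+\eta)N})$ for every $\eta>0$. Hence the exponent of exhaustive search cannot be lowered for trees unless it can be lowered for \MS. This holds for parsimony on two-state characters and for likelihood under the Cavender--Farris--Neyman and Jukes--Cantor models. It does not rely on the Exponential Time Hypothesis, whose refutation was recently announced. Second, we prove without any hypothesis that every pure dynamic programming algorithm for maximum parsimony needs $n^{(1-o(1))n}$ operations, which is tight, and that exact linear programming formulations need superexponential size.
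\end{abstract}

\section{Introduction}

The evolutionary history of a set $X$ of $n$ species (``taxa'') is usually modelled by a binary tree with leaf set $X$. The tree has to be inferred from \emph{characters}, such as the columns of a DNA alignment, each of which assigns a state to every taxon. There are three classical criteria \cite{SS}. \emph{Maximum parsimony} minimises the number of mutations needed to explain the characters. \emph{Maximum compatibility} maximises the number of characters that are convex on the tree. \emph{Maximum likelihood} maximises the probability of the characters under a Markov model. All three problems are NP-hard \cite{FG,DS,CT,Roch}.

NP-hardness leaves open how close we can get to an efficient exact algorithm. For the comparison of two given trees much is known. Kelk, Meuwese and Wagner \cite{KMW} enumerate convex characters to compute unrooted maximum agreement forests in time $O^*(2.2973^n)$, and parsimony distance on two-state characters in time $O^*(1.5895^n)$, where $O^*$ hides polynomial factors. Algorithms for agreement forests have continued to improve \cite{MCKM,Shi}. For inference, by contrast, we are not aware of an $O^*(c^n)$ algorithm for any constant $c$. Branch and bound \cite{HP} may visit all $(2n-5)!!$ trees, and the worst-case improvements of Carmel et al.\ \cite{CMTZ} save polynomial factors. The Dreyfus--Wagner algorithm \cite{DW} solves two-state parsimony in time $3^n2^{O(m)}$, which is of no help once the number $m$ of characters is much larger than $n\log n$. This raises a basic question: can we find an optimal tree without, in essence, trying them all?

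In this article we show that doing so would require the same advance for \MS. If one of the three problems can be solved in time $n^{cn}\cdot\poly(m)$, then \MS\ with $N$ variables and polynomially many clauses can be solved in time $O(2^{(c+\eta)N})$ for every $\eta>0$. Nothing is lost in the exponent: $c=1$ is exhaustive search on both sides. An $O^*(c^n)$ algorithm would even give time $2^{O(N/\log N)}$ for \MS, and with it a single-exponential algorithm for subgraph isomorphism. As far as we know, these are the first superexponential barriers for the three problems.

The choice of \MS\ matters. Such bounds used to be derived from the Exponential Time Hypothesis \cite{IP} or its strong form, by reductions from sparse formulas of bounded width. Subexponential algorithms for those formulas have now been announced \cite{OAI}; see also \cite{SH,Maj}. Our reductions therefore accept dense formulas of arbitrary width. For these, to our knowledge, no $O((2-\varepsilon)^N)$ algorithm is known.

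Our second contribution needs no hypothesis at all. Dynamic programming over subsets, in the style of Dreyfus--Wagner, only adds numbers and takes minima. We prove that any such algorithm for maximum parsimony performs $n^{(1-o(1))n}$ operations.

Several ingredients are borrowed. Packing about $\log n$ Boolean variables into one choice among $n$ positions goes back to Lokshtanov, Marx and Saurabh \cite{LMS}. The closest earlier results of this type are those of Kim and Gon\c{c}alves \cite{KG} on ordering problems and of Cygan et al.\ \cite{Cyg} on graph embeddings, and from the latter we take the idea of guessing multiplicities. We also use Schuler's width reduction \cite{Schuler}, a batch code in the sense of \cite{IKOS}, and the Sidon set method for monotone circuits \cite{Schnorr,JS,GS,Jukna}. Padding with constant characters to control likelihoods appears in \cite{CT,Roch}. The new part is a way to store almost $\log_2 n$ bits \emph{per taxon} in a tree, such that characters can test arbitrary combinations of these bits.

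Section \ref{sec:pre} fixes notation. Section \ref{sec:place} translates formulas into an intermediate placement problem. Sections \ref{sec:mp} and \ref{sec:dp} treat parsimony, Section \ref{sec:mc} compatibility and Section \ref{sec:ml} likelihood. In Section \ref{sec:disc} we discuss linear programming, some cases that remain single-exponential, and open problems.

\section{Preliminaries}\label{sec:pre}

A \emph{tree} is an unrooted tree with leaf set $X$ in which all other nodes have degree 3. An edge is \emph{pendant} if it is incident to a taxon, and \emph{internal} otherwise. An edge \emph{cuts off} $A\subseteq X$ if $A$ is the set of taxa on one side of it. That side is a \emph{pendant subtree}, which we root at the endpoint of the edge. We write $[s]=\{1,\dots,s\}$, and for a statement $E$ we let $[E]$ be $1$ if $E$ is true and $0$ otherwise.

A \emph{character} $f$ is a map from $X$ to a set of states; we do not require it to be onto. \emph{Two-state} characters use the states $+$ and $-$, identified with $\pm1$. The character $\chi_A$ is $+$ on $A$ and $-$ elsewhere. An \emph{extension} of $f$ to $T$ also assigns states to the interior nodes, and an edge whose ends differ is a \emph{mutation}. The \emph{parsimony score} $l_f(T)$ is the least number of mutations in an extension. We call $f$ \emph{convex} on $T$ if the minimal subtrees spanning its states are vertex-disjoint. A \emph{data set} is a list of $m$ characters, with repetitions written out. \textsc{Maximum Parsimony} asks for a tree of least total score. \textsc{Maximum Compatibility} asks for a tree on which as many characters of the list as possible are convex.

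In the symmetric model on $r\ge2$ states, one node receives a uniformly random state. Along an edge $e$ the state changes to each of the $\rho=r-1$ other states with probability $p_e\in[0,1/r]$. This is the Cavender--Farris--Neyman model for $r=2$ and the Jukes--Cantor model for $r=4$. Put $\xi_e=p_e/(1-\rho p_e)\in[0,1]$. The \emph{weight} of an extension is the product of $\xi_e$ over its mutations. If $Z_f$ is the total weight of the extensions of $f$, then
\begin{equation}\label{eq:prob}
\Pr(f)=\frac{Z_f}{r\prod_e(1+\rho\xi_e)}.
\end{equation}
Let $\cL(T,\xi)$ be the sum of $\ln\Pr(f)$ over the data set and let $\cL(T)=\max_\xi\cL(T,\xi)$. \textsc{Maximum Likelihood} asks for a tree $T$ with $\cL(T)\ge\max_{T'}\cL(T')-1$. We allow this error and do not ask for the edge parameters, which only strengthens our hardness result.

We use Fitch's algorithm \cite{Fitch} in the following form. For a two-state character, every pendant subtree has a \emph{value} in $\{-1,0,1\}$ and a \emph{charge}. A leaf has its state as value and has charge 0. A node whose children have values $u$ and $v$ has value $\operatorname{sgn}(u+v)$, and its charge is the sum of their charges plus $[uv=-1]$. By induction, if the node just outside the subtree has state $\sigma$, then the least number of mutations on the subtree and its connecting edge is the charge plus $[\text{value}=-\sigma]$. So we may replace disjoint pendant subtrees by leaves that carry their values, a leaf of value 0 being free to take either state, and then
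\begin{equation}\label{eq:fitch}
l_f(T)=(\text{sum of the charges})+(\text{score of the contracted tree}).
\end{equation}

Finally, \MS\ asks for an assignment that falsifies as few clauses as possible of a CNF formula with $N$ variables and $M$ clauses. The \emph{width} of a clause is its number of literals.

\section{From formulas to placements}\label{sec:place}

\begin{Definition}
Let $d\ge3$ be odd. A \emph{layout} is a set of $t$ items divided into \emph{zones}, where each zone is divided into $d$ \emph{rows} of $s$ items. One zone is marked as \emph{spare}. A \emph{placement} $\pi$ maps every row bijectively onto the set $[s]$ of \emph{columns}.

A \emph{pattern} is a set of $k$ pairs $(x_1,j_1),\dots,(x_k,j_k)$, where $j_i\in[s]$ and the items $x_i$ lie in $k$ different non-spare zones. It is \emph{matched} by $\pi$ if $\pi(x_i)=j_i$ for all $i$. A \emph{placement instance} is a layout with at least $k$ non-spare zones, together with a list of $R$ patterns of the same size $k$, where $2\le k\le s/d$. The number of patterns in the list that $\pi$ matches is $\cost(\pi)$.
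\end{Definition}

Throughout, $d$ is a constant and $S=t/d$ is the number of pairs (zone, column). Our gadgets can only read one item per zone, which is why patterns are restricted in this way. Before dealing with that restriction we shorten the clauses, following Schuler \cite{Schuler}.

\begin{Lemma}\label{lem:width}
For every $w\ge1$, an instance of \MS\ can be reduced to at most $(M+1)^{N/w}$ instances with at most $N$ variables and at most $M$ clauses of width at most $w$, in polynomial time per instance.
\end{Lemma}

\begin{proof}
While some clause has width greater than $w$, take the first such clause and branch. Either (a) keep only its first $w$ literals, or (b) fix $w$ variables so that these literals are false, and simplify the formula. A branch has at most $N/w$ steps of type (b) and is determined by the clauses at which they occur. This gives the bound. An assignment falsifies at least as many clauses of a final formula as its completion by the fixed values does in the original formula. For an optimal assignment we get equality by choosing (a) exactly when it satisfies one of the $w$ literals. So the best completed solution is optimal.
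\end{proof}

The next lemma stores the variables with a little redundancy, so that any $w$ of them can be recovered from items in different zones.

\begin{Lemma}\label{lem:code}
Let $1\le w\le(\log N)^{O(1)}$ and $k=d^2w^2$. For large $N$ there are a layout with
\[
t\log_2t=(1+o(1))\,\frac{d^2}{(d-1)(d-2)}\,N
\]
and a set $\cV$ of $2^{o(N/\log N)}$ \emph{valuations} with the following properties.
\begin{enumerate}
\item[(a)] Each $V\in\cV$ has a list $\cP_V$ of patterns of size $k$. A placement that matches none of them is called \emph{$V$-valid}, and it encodes an assignment $y_V(\pi)\in\{0,1\}^N$.
\item[(b)] Every assignment is encoded by a $V$-valid placement for some $V$.
\item[(c)] For each $V$ and each clause $C$ of width at most $w$ there is a list $\cP_{V,C}$ of patterns of size $k$. A $V$-valid placement $\pi$ matches exactly one of them if $y_V(\pi)$ falsifies $C$, and none otherwise.
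\end{enumerate}
The valuations can be listed efficiently, each list can be built in time $t^{O(k)}$, and $y_V(\pi)$ can be computed in polynomial time.
\end{Lemma}

\begin{proof}
Put $L=d^2w$ and $L'=L-dw$. For a prime $p$ let $\beta(p)=\lfloor L'(d-2)\log_2p\rfloor$, and take the least prime with $p^d\beta(p)\ge N$. Then $p=N^{1/d-o(1)}>L$. The ratio of consecutive primes tends to 1, so $p^d\beta(p)=(1+o(1))N$. Divide the variables into $p^d$ \emph{blocks} of at most $\beta(p)$ variables, and index the blocks by the polynomials $g$ over $\mathbb F_p$ of degree less than $d$.

Block $g$ gets the items $(g,1),\dots,(g,L)$. There is a zone for each pair in $[L]\times\mathbb F_p$, and item $(g,i)$ goes to zone $(i,g(i))$. Every zone thus receives $p^{d-1}$ items. Let $s=\lceil p^{d-1}/d\rceil$, fill the zones up with dummy items, divide them into rows arbitrarily, and add a spare zone of dummy items. Then $t=(1+o(1))Lp^d$ and $\log_2t=(1+o(1))\,d\log_2p$, which gives the stated formula. For large $N$ we have $k=wL\le s/d$, and there are $Lp\ge k$ non-spare zones.

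Let $\Sigma=\mathbb F_p^{d-2}$. Our \emph{codewords} are the words in $\Sigma^L$ obtained by evaluating at $1,\dots,L$ a polynomial of degree less than $L'$ with coefficients in $\Sigma$. Any $L'$ symbols determine a codeword. Read the coefficients as the digits of a number in base $p$ and reduce it modulo $2^{\beta(p)}$. This maps the codewords onto the assignments of a block.

Order $\Sigma$ in any way. A valuation specifies a non-decreasing map $[s]\to\Sigma$ for every row. There are $O(Lp)$ rows and at most $(s+1)^{|\Sigma|}$ maps per row, so $\log_2|\cV|=O(Lp^{d-1}\log s)=O(N/p)$. Given $V$ and $\pi$, item $x$ receives the symbol to which the map of its row sends $\pi(x)$. Every way of giving symbols to the items arises like this, as we see by sorting each row by symbol. We call $\pi$ valid if the items of each block spell a codeword, and these codewords define $y_V(\pi)$. This proves (b).

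Any condition on the columns of at most $k$ items in different non-spare zones can be expressed by patterns. Indeed, add items from further zones until there are exactly $k$, and list all tuples of columns that violate the condition. A placement matches one of these patterns if it violates the condition, and none otherwise. The items of a block lie in different zones, so this gives (a).

For (c), note that $C$ involves at most $w$ blocks and that two different polynomials $g$ agree in fewer than $d$ points. Each block involved therefore has at least $L-dw=L'$ items whose zones contain no item of another block involved. These items, at most $k$ in total, lie in different zones. On a valid placement their columns determine the codewords of the blocks, and hence whether $C$ is falsified.
\end{proof}

For a formula $\Phi$ with $M$ clauses of width at most $w$, let $I(V,\Phi)$ be the placement instance that consists of $M+1$ copies of $\cP_V$ and the lists $\cP_{V,C}$ for $C\in\Phi$. A $V$-valid placement costs the number of clauses that its assignment falsifies. Every other placement costs more than $M$.

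We say that a problem \emph{simulates placements} if the following holds for each fixed odd $d\ge3$. Every sufficiently large placement instance can be turned, in time $((R+1)t^k)^{O(k)}$, into a data set on at most $(1+2/d)t$ taxa, such that a placement of minimum cost can be read in polynomial time from any solution.

\begin{Lemma}\label{lem:transfer}
Let $\Pi$ be a problem that simulates placements, and let $a$ be a constant.
\begin{enumerate}
\item[(i)] If $\Pi$ can be solved in time $n^{cn}\cdot\poly(m)$, then \MS\ with $M\le N^a$ can be solved in time $O(2^{(c+\eta)N})$ for every $\eta>0$.
\item[(ii)] If $\Pi$ can be solved in time $2^{O(n)}\cdot\poly(m)$, then \MS\ with $M\le N^a$ can be solved in time $2^{O(N/\log N)}$.
\end{enumerate}
Only data sets with $m\le2^{(\log n)^{O(1)}}$ are used. For formulas of bounded width, $m$ is polynomial in $n$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:width} with $w=\lceil\log_2(M+1)\log_2N\rceil$. For each resulting formula $\Phi$, padded to $N$ variables, and each $V\in\cV$, solve $I(V,\Phi)$ by means of $\Pi$. By Lemma \ref{lem:code} the best valid placement found for $\Phi$ encodes an optimal assignment of $\Phi$. In total we make $2^{O(N/\log N)}$ calls. As $k$ is polylogarithmic, $m$ is quasi-polynomial. Moreover,
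\begin{equation}\label{eq:gamma}
n\log_2n\le(1+o(1))\gamma_dN,\qquad\text{where }\gamma_d=\frac{d(d+2)}{(d-1)(d-2)}.
\end{equation}
Since $\gamma_d\to1$, a large $d$ gives (i). Since $n=O(N/\log N)$, any $d$ gives (ii). For bounded width we skip Lemma \ref{lem:width}, and then $k$ is constant.
\end{proof}

\section{Maximum parsimony on two-state characters}\label{sec:mp}

Fix a placement instance. The taxa are its items together with two \emph{anchors} for every zone and column, so $n=(d+2)S=(1+2/d)t$. For $h\le d$ let $X_h$ contain the items in the $h$th row of every zone. Let $X_{d+1}$ contain the first anchors and $X_{d+2}$ the second anchors. For $x\in X_h$ and $x'\in X_{h+1}$ we write $x\sim x'$ if they belong to the same zone and, when $h=d+1$, also to the same column.

\begin{Definition}
A \emph{tooth} of height $h$ is a pendant subtree of the form $(\cdots((x_1,x_2),x_3),\dots,x_h)$ with $x_i\in X_i$ and $x_1\sim x_2\sim\dots\sim x_h$. Let $\cT_h$ be the set of trees with $S$ disjoint teeth of height $h$. The trees in $\cT_{d+2}$ are called \emph{combs}.
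\end{Definition}

Every tree is in $\cT_1$. A comb defines a placement, which sends each item to the column of the anchors on its tooth, and every placement arises from a comb. It will not matter how the teeth are joined to each other.

\subsection{Forcing a comb}

Let $\cD_1$ consist of the characters $\chi_{\{x,x'\}}$ with $x\in X_1$, $x'\in X_2$ and $x\sim x'$. For $2\le h\le d+1$ let $\cD_h$ consist of the characters $\chi_{\{x^-,x,x'\}}$ with $x^-\in X_{h-1}$, $x\in X_h$, $x'\in X_{h+1}$ and $x\sim x'$.

\begin{Lemma}\label{lem:force}
Among the trees in $\cT_h$, the total score of $\cD_h$ is minimised exactly by those in $\cT_{h+1}$.
\end{Lemma}

\begin{proof}
Contract the $S$ teeth of height $h$. Call a pair $x\sim x'$ in $X_h\times X_{h+1}$ \emph{good} if $x'$ and the tooth of $x$ are adjacent to a common node of the contracted tree. There are at most $S$ good pairs, with equality exactly when $T\in\cT_{h+1}$. We show that the total score is a constant minus the number of good pairs. For $h=1$ this is clear, because $\chi_{\{x,x'\}}$ has score 1 if the pair is good and 2 otherwise.

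Let $h\ge2$ and apply (\ref{eq:fitch}) to $\chi_{\{x^-,x,x'\}}$. Teeth that contain neither $x^-$ nor $x$ have value $-1$. If $x^-$ and $x$ lie on different teeth, then neither of these teeth has value $+1$. So $x'$ is the only $+$ leaf of the contracted tree, which has score 1. If they lie on the same tooth, that tooth has value $+1$, and the contracted tree has score 1 if $(x,x')$ is good and 2 otherwise. The sum of the charges depends only on which of these two cases occurs. For each pair $(x,x')$, exactly one choice of $x^-$ gives the second case.
\end{proof}

\subsection{Testing a pattern}

The \emph{value} of a sequence of signs is the value of a tooth whose leaves carry these signs in order.

\begin{Lemma}\label{lem:signs}
For every $h\in[d]$ there is a sequence $\sigma^h$ of $d$ signs which has value $0$, and which has value $+1$ after its $h$th sign is reversed.
\end{Lemma}

\begin{proof}
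Put $+$ before position $h$ and $-,+,-,\dots$ after it. With $+$ in position $h$, the prefixes of lengths $h,h+1,h+2,\dots$ have values $1,0,1,\dots$. With $-$ they have values $0,-1,0,\dots$, except that the first value is $-1$ if $h=1$. As $d\ge2$, exactly one of the two full sequences has value 0. Take this one, and reverse all its signs if the other one has value $-1$.
\end{proof}

Suppose that the items of a tooth have value $v\in\{0,1\}$. If its anchors carry $(-,+)$, the whole tooth has value $v$, and we call it \emph{open}. If they carry $(+,-)$, it has value 0, and we call it \emph{closed}. If they carry $(-,-)$, it has value $-1$.

For a pattern $P=\{(x_1,j_1),\dots,(x_k,j_k)\}$ and a set $J\subseteq[k]$ we define a character $f_{P,J}$ as follows.
\begin{itemize}
\item If $x_i$ lies in row $h$ of its zone, give the rows of that zone the signs $\sigma^h$, and then reverse the sign of $x_i$ alone. If $i\in J$, open the tooth in column $j_i$ and close the others. If $i\notin J$, close the tooth in column $j_i$ and open the others.
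\item In all other zones, give the rows the signs $\sigma^1$ and close all teeth. There is one exception: if $J\ne\emptyset$, the anchors in column 1 of the spare zone get $(-,-)$.
\end{itemize}
Since teeth are opened and closed through their anchors, $f_{P,J}$ does not depend on the tree.

\begin{Lemma}\label{lem:test}
There is an integer $c_P$ such that every comb $T$, with placement $\pi$, satisfies
\[
\sum_{J\subseteq[k]}l_{f_{P,J}}(T)=c_P+[\pi\text{ matches }P].
\]
\end{Lemma}

\begin{proof}
Contract the teeth. The charge of a tooth in the zone of $x_i$ depends only on whether it is open and whether it contains $x_i$. Each such tooth is open for half of the sets $J$, and exactly one contains $x_i$. Charges in the other zones do not depend on $\pi$. So the charges, summed over $J$, contribute a constant.

The teeth of value $+1$ are the open teeth that contain some $x_i$. There is one tooth of value $-1$ if $J\neq\emptyset$, and none otherwise. The contracted tree therefore has score 1 if $J\ne\emptyset$ and some $x_i$ lies on an open tooth, and score 0 otherwise. All the $x_i$ lie on closed teeth exactly when $J=\{i:\pi(x_i)\ne j_i\}$, and this set is empty exactly when $\pi$ matches $P$. So the contracted trees contribute $2^k-2+[\pi\text{ matches }P]$.
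\end{proof}

Let $\cD_{d+2}$ list the characters $f_{P,J}$ for all patterns $P$ of the instance and all $J$. Put $W=1+n\sum_h|\cD_h|$, and let the data set contain $W^{d+2-h}$ copies of $\cD_h$ for each $h$. The total score of each $\cD_h$ is an integer in $[0,W-1]$. So an optimal tree minimises the scores of $\cD_1,\dots,\cD_{d+2}$ lexicographically, and Lemmas \ref{lem:force} and \ref{lem:test} give the following.

\begin{Corollary}\label{cor:mp}
The most parsimonious trees for this data set are exactly the combs whose placements have minimum cost.
\end{Corollary}

The data set has $(2^k(R+1)n)^{O(1)}$ characters. Hence two-state parsimony simulates placements, and Lemma \ref{lem:transfer} yields our first main result.

\begin{Theorem}\label{thm:mp}
If \textsc{Maximum Parsimony} on two-state characters can be solved in time $n^{cn}\cdot\poly(m)$, then \MS\ with polynomially many clauses can be solved in time $O(2^{(c+\eta)N})$ for every $\eta>0$. If it can be solved in time $2^{O(n)}\cdot\poly(m)$, then \MS\ with polynomially many clauses can be solved in time $2^{O(N/\log N)}$.
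\end{Theorem}

Subgraph isomorphism on $v$ vertices can be written as a CNF formula with $v\lceil\log_2v\rceil$ variables and $O(v^4)$ clauses. So the second conclusion would solve it in time $2^{O(v)}$.

\section{An unconditional bound for dynamic programming}\label{sec:dp}

Let $\ell(T)$ be the vector of the scores $l_f(T)$ of all $2^n$ two-state characters. The parsimony distance studied in \cite{KMW} is $\|\ell(T)-\ell(T')\|_\infty$. If $\omega_f$ denotes the multiplicity of $f$ in a data set, then the optimal parsimony score is $\min_T\langle\omega,\ell(T)\rangle$.

The standard model of \emph{pure dynamic programming} is a $(\min,+)$ circuit \cite{Jukna}. Its inputs are the variables $\omega_f$ and real constants, and each gate takes the minimum or the sum of two earlier results. The circuit may depend on $n$ in any way, but it must output the optimal score for all non-negative integer vectors $\omega$. Exhaustive search is such a circuit, with $(2n-5)!!\cdot2^{O(n)}$ gates.

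Take $w=2$ in Lemma \ref{lem:code}, and let $\Phi$ consist of all clauses of width 1 or 2. For $V\in\cV$ let $Y_V\subseteq\{0,1\}^N$ be the set of assignments encoded by $V$-valid placements. These sets cover $\{0,1\}^N$. We use the taxa of Section \ref{sec:mp}, for which (\ref{eq:gamma}) holds with equality.

\begin{Lemma}\label{lem:face}
Suppose that $Y_V\ne\emptyset$. There are a non-negative integer vector $u$ and an affine map $\varphi$ such that
\[
\{\varphi(\ell(T)):T\text{ minimises }\langle u,\ell(T)\rangle\}=\{yy^\top:y\in Y_V\}.
\]
The map $\varphi$ has integer coefficients and only uses coordinates in the support of $u$.
\end{Lemma}

\begin{proof}
Let $u$ be the multiplicity vector of the data set for $I(V,\Phi)$. All assignments falsify equally many clauses of $\Phi$. By Corollary \ref{cor:mp}, the optimal trees are thus the combs with $V$-valid placements. Let $C$ be the clause $\neg y_i\vee\neg y_j$, or $\neg y_i$ if $i=j$. Define the $(i,j)$ entry of $\varphi$ by adding the coordinates $f_{P,J}$ over all $P\in\cP_{V,C}$ and all $J$, and subtracting the constants $c_P$. On an optimal tree this equals $y_iy_j$, by Lemmas \ref{lem:code} and \ref{lem:test}.
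\end{proof}

\begin{Theorem}\label{thm:dp}
Every $(\min,+)$ circuit for two-state \textsc{Maximum Parsimony} on $n$ taxa has $n^{(1-o(1))n}$ gates or more.
\end{Theorem}

\begin{proof}
First let $n$ be as in Lemma \ref{lem:face}, and choose $V$ such that $Y=Y_V$ has at least $2^{N-o(N)}$ elements. By scaling $\omega$ we see that all constants may be replaced by 0, and that the circuit is then correct for all real $\omega\ge0$. Each gate \emph{produces} a finite set of non-negative integer vectors. An input produces a unit vector or $0$, a minimum gate produces the union of the sets of its predecessors, and a sum gate produces their Minkowski sum. If the output produces $B$, it computes $\min_{b\in B}\langle\omega,b\rangle$. By the separation theorem,
\begin{equation}\label{eq:dom}
\conv(B)+\mathbb R_{\ge0}^{2^n}=\conv\{\ell(T)\}+\mathbb R_{\ge0}^{2^n}.
\end{equation}

Evaluate the circuit at $\omega=u$. At each minimum gate whose two arguments differ, delete the wire from the larger one. The output now produces the set $B'$ of vectors in $B$ that minimise $\langle u,\cdot\rangle$. Take the face of (\ref{eq:dom}) that minimises $u$ and apply $\varphi$. Since $\varphi$ only uses the support of $u$, we get $\conv\varphi(B')=\conv\{yy^\top:y\in Y\}$. The only integer points of a $0/1$ polytope are its vertices, so $\varphi(B')=\{yy^\top:y\in Y\}$.

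Let $A_g$ be the image, under the linear part of $\varphi$, of the set now produced by gate $g$. The set $A$ at the output is a translate of $\{yy^\top:y\in Y\}$. The matrix $yy^\top+zz^\top$ determines the pair $\{y,z\}$: its diagonal is $y+z$, and so it also determines $(y-z)(y-z)^\top$. Consequently, $A$ contains no Minkowski sum of two sets that both have at least two elements.

Call $g$ \emph{large} if $|A_g|\ge2$. For a large gate there is then at most one vector $c$ with $c+A_g\subseteq A$. Given $a\in A$, we walk back from the output while maintaining a decomposition $a=c+a_g$ with $a_g\in A_g$ and $c+A_g\subseteq A$. At a minimum gate we move to a predecessor whose set contains $a_g$. At a large sum gate exactly one predecessor is large; we move there and add the single vector of the other predecessor to $c$. The output is large and the inputs are not. So at some point we move from a large minimum gate to a predecessor that is not large. This wire determines both $c$ and $a_g$, and hence $a$. The circuit therefore has at least $|Y|/2=n^{(1/\gamma_d-o(1))n}$ gates.

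For arbitrary $n$, take the largest $N$ whose construction has at most $n$ taxa. Treat the remaining taxa as copies of one taxon, by setting $\omega_f=0$ for all characters that tell the copies apart. This does not change the optimal score, so the same bound holds. Finally, $\gamma_d\to1$ as $d$ grows.
\end{proof}

\section{Convex characters and maximum compatibility}\label{sec:mc}

In this section and the next, the taxa are the items together with \emph{one} anchor for every zone and column. The anchors of a zone form an additional row. Each zone thus has an even number $Q=d+1\ge4$ of rows, and $n=QS$.

A \emph{transversal} is a set with one taxon from each row of a single zone. A \emph{cluster} of $T$ is a transversal that is cut off by an edge. Different clusters are disjoint, since they have the same size $Q<n/2$. So there are at most $S$ of them, and we call $T$ \emph{clustered} if there are exactly $S$. A clustered tree defines a placement, which sends each item to the column of the anchor in its cluster. Every placement arises in this way.

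\begin{Theorem}\label{thm:mc}
Theorem \ref{thm:mp} also holds for \textsc{Maximum Compatibility} with an unrestricted number of states.
\end{Theorem}

\begin{proof}
For each pattern $\{(x_i,j_i):i\in[k]\}$, consider all tuples $(A_1,\dots,A_k)$ of transversals such that $x_i\in A_i$ for all $i$ and, for at least one $i$, the anchor of $A_i$ is not in column $j_i$. For each tuple add the character whose $k+1$ states are $A_1,\dots,A_k$ and the set of remaining taxa. Then add $\chi_A$ for every transversal $A$, each with a multiplicity greater than the number of characters of the first kind. As $\chi_A$ is convex exactly when $A$ is a cluster, all optimal trees are clustered.

Let $T$ be clustered. If all the $A_i$ are clusters, their character is convex. If some $A_i$ is not, then it meets a cluster $A\ne A_i$, and the taxa of $A\setminus A_i$ have the last state. The edge that cuts off $A$ then lies on the subtrees of both $A_i$ and the last state, so the character is not convex. Each pattern therefore contributes one convex character if it is not matched, and none if it is. So the problem simulates placements, and Lemma \ref{lem:transfer} applies.
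\end{proof}

\section{Maximum likelihood}\label{sec:ml}

Likelihood is harder to control because the edge parameters are free. We first design data that pin them down, and then use further characters, too rare to disturb them, to test the patterns.

Fix $r\ge2$ and let $+$ and $-$ be two of the $r$ states. Put
\[
\Lambda=(R+1)n^k,\qquad\lambda=\Lambda^{-c_0},\qquad\theta=2^{k+3},\qquad K=kQ^2,\qquad m=\lambda^{-K}.
\]
The notation $\Ot(\cdot)$ hides a factor $\Lambda^{O(1)}$ whose exponent depends only on $d$ and $r$. The integer constant $c_0$ is chosen large enough that all quantities $\Ot(\lambda)$ below tend to 0. For large $n$ we have $\theta=\Ot(1)$ and $\ln(1/\lambda)=\Ot(1)$.

The data set has $m$ characters. Writing $\nu_f$ for the fraction of them that equal $f$, it consists of:
\begin{itemize}
\item the \emph{singletons} $\chi_{\{x\}}$ for $x\in X$, each with $\nu_f=\rho\lambda$;
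\item the characters $\chi_A$ for all transversals $A$, each with $\nu_f=\rho\theta\lambda^Q$;
\item four copies of a list $\cD$ of $\Ot(1)$ two-state \emph{test characters}, with total frequency $\Ot(\lambda^K)$;
\item the constant character $\chi_\emptyset$, which fills the remaining places.
\end{itemize}
We specify $\cD$ in Section \ref{sec:read}; until then only its size matters. We abbreviate $Z_{\chi_A}$ to $Z_A$. By (\ref{eq:prob}), maximising $\cL$ amounts to maximising
\[
F(T,\xi)=\frac{\cL(T,\xi)}{m}+\ln r=\sum_f\nu_f\ln Z_f-\sum_e\ln(1+\rho\xi_e).
\]

\subsection{The shape of a likely tree}

We call $(T,\xi)$ \emph{regular} if it satisfies the three estimates of the following lemma.

\begin{Lemma}\label{lem:reg}
Let $T$ be any tree and let $\xi$ maximise $\cL(T,\cdot)$. Then
\begin{enumerate}
\item[(a)] $\xi_e=\lambda(1+\Ot(\lambda))$ if $e$ is pendant;
\item[(b)] $\xi_e=(\theta-1)\lambda^Q(1+\Ot(\lambda))$ if $e$ cuts off a cluster;
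\item[(c)] $\xi_e=\Ot(\lambda^K)$ for all other edges.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that all parameters are small. With parameter $\lambda$ on pendant edges and 0 elsewhere, we have $Z_\emptyset\ge1$ and $Z_f\ge\lambda^n$ for all $f$. The non-constant characters have total frequency $\Ot(\lambda)$, so this choice gives $F\ge-\Ot(\lambda)$. The same then holds at the optimum. All terms of $F=\sum_f\nu_f\ln(r\Pr(f))$ are non-positive, and $\chi_\emptyset$ has frequency at least $1/2$. Hence $r\Pr(\chi_\emptyset)$, the probability that all taxa agree, is at least $1-\Ot(\lambda)$. Two taxa joined by a path through $e$ agree with probability $\frac1r+\frac\rho r\prod_{e'}(1-rp_{e'})\le1-\rho p_e$, where the product runs over the path. So $\xi_e=\Ot(\lambda)$ for all $e$.

A set of $j$ edges is the set of mutations of at most $\rho^j$ extensions of $f$. For bounded $j$, the extensions with at least $j$ mutations therefore have total weight $\Ot(\lambda^j)$. Likewise, the extensions that mutate on $e$ and on some other edge contribute $\Ot(\lambda)$ to the derivative $\partial_eZ_f$ with respect to $\xi_e$. An extension of $\chi_A$ that mutates on $e$ alone exists only if $e$ cuts off $A$, and is then unique. Thus
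\begin{equation}\label{eq:der}
\partial_eZ_A=[e\text{ cuts off }A]+\Ot(\lambda),
\end{equation}
with a non-negative error term.

Put $D_e(f)=\partial_eZ_f/Z_f\ge0$, and note that $\xi_eD_e(f)\le1$. Since $\xi_e<1$, optimality gives $\sum_f\nu_fD_e(f)\le\rho/(1+\rho\xi_e)$, with equality if $\xi_e>0$. In particular,
\begin{equation}\label{eq:kkt}
\nu_fD_e(f)\le\rho\quad\text{for all }f,\qquad\text{and}\qquad\frac{\rho\xi_e}{1+\rho\xi_e}=\sum_f\nu_f\,\xi_eD_e(f).
\end{equation}

Let $e_x$ be the pendant edge of $x$. Then $Z_{\{x\}}=\xi_{e_x}+\Ot(\lambda^2)$, and the inequality in (\ref{eq:kkt}) gives $Z_{\{x\}}\ge\lambda$. By (\ref{eq:der}), we have $\nu_fD_e(f)=\Ot(\lambda)$ whenever $f$ is constant, or is a singleton $\chi_{\{x\}}$ with $e\ne e_x$. For $e=e_x$ we have $\xi_eD_e(\chi_{\{x\}})=1+\Ot(\lambda)$. Dividing the equation in (\ref{eq:kkt}) by $\rho$, we obtain
\begin{equation}\label{eq:stat}
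\xi_e(1+\Ot(\lambda))=[e\text{ is pendant}]\,\lambda(1+\Ot(\lambda))+\theta\lambda^Q\sum_A\xi_eD_e(\chi_A)+\Ot(\lambda^K),
\end{equation}
where $A$ runs over the transversals. The middle term is $\Ot(\lambda^Q)$. This proves (a), and shows that $\xi_e=\Ot(\lambda^Q)$ for all internal edges.

Now let $A$ be a transversal. The extension of $\chi_A$ with $-$ on all interior nodes has weight $\lambda^Q(1+\Ot(\lambda))$. If all interior nodes have another common state, there are more than $Q$ mutations. The extensions that mutate on an internal edge and on some other edge have total weight $\Ot(\lambda^{Q+1})$. Writing $e_A$ for the edge that cuts off a cluster $A$, we get
\begin{equation}\label{eq:ZA}
Z_A=\lambda^Q+[A\text{ is a cluster}]\,\xi_{e_A}+\Ot(\lambda^{Q+1}).
\end{equation}
Together with (\ref{eq:der}), this gives $\theta\lambda^QD_e(\chi_A)=\Ot(\lambda)$ unless $e=e_A$. For an internal edge that cuts off no cluster, (\ref{eq:stat}) now yields (c).

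For $e=e_A$, the inequality in (\ref{eq:kkt}) gives $Z_A\ge\theta\lambda^Q$, so $\xi_e\ge\lambda^Q$ by (\ref{eq:ZA}). Dividing (\ref{eq:stat}) by $\xi_e$ gives $Z_A=\theta\lambda^Q(1+\Ot(\lambda))$. With (\ref{eq:ZA}) this proves (b).
\end{proof}

\begin{Lemma}\label{lem:clustered}
Every solution of \textsc{Maximum Likelihood} for this data set is clustered.
\end{Lemma}

\begin{proof}
Let $(T,\xi)$ be regular with $q$ clusters, and obtain $\xi^\circ$ by setting all internal parameters to 0. The value $F(T,\xi^\circ)$ depends on the pendant parameters but not on $T$. We compute $F(T,\xi)-F(T,\xi^\circ)$ term by term.
\begin{itemize}
\item The second sum in $F$ contributes $-q\rho(\theta-1)\lambda^Q+\Ot(\lambda^{Q+1})$.
\item If $f$ is constant or a singleton, an extension that mutates on an internal edge has a further mutation. So $Z_f$ changes by $\Ot(\lambda^{Q+1})$. Since $\nu_f/Z_f(\xi^\circ)=O(1)$, these characters contribute $\Ot(\lambda^{Q+1})$.
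\item The derivation of (\ref{eq:ZA}) applies to both $\xi$ and $\xi^\circ$. So the transversals contribute $q\rho\theta\lambda^Q\ln\theta+\Ot(\lambda^{Q+1})$.
\item A test character has $(\lambda/2)^n\le Z_f\le2$ under both $\xi$ and $\xi^\circ$. So these characters contribute $\Ot(\lambda^K)$.
\end{itemize}
The total is $q\rho\lambda^Q(\theta\ln\theta-\theta+1)+\Ot(\lambda^{Q+1})$, and $\theta\ln\theta-\theta+1>2$.

Suppose that $T$ is not clustered and that $\xi$ is optimal for $T$. Take a clustered tree with the same pendant parameters, with $(\theta-1)\lambda^Q$ on the edges that cut off clusters, and with 0 elsewhere. This pair is regular, and its value of $F$ exceeds $F(T,\xi)$ by at least $\lambda^Q$. Its log-likelihood is therefore larger by at least $m\lambda^Q>1$.
\end{proof}

\subsection{Testing a pattern}\label{sec:read}

If exactly half of the taxa are $+$, then the interior of the tree can be $+$ or $-$ at the same cost. The competition between these two explanations lets distant clusters interact.

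\begin{Lemma}\label{lem:balanced}
Let $(T,\xi)$ be regular and clustered. Let $f$ be a two-state character that is $+$ on exactly half of $X$, and on exactly half of each cluster with at most $kQ$ exceptions. If $a$ clusters are entirely $+$ and $b$ clusters are entirely $-$, then
\[
Z_f=\lambda^{n/2}(\theta^a+\theta^b)(1+\Ot(\lambda)).
\]
\end{Lemma}

\begin{proof}
Deleting the pendant subtrees of the clusters leaves a tree that we call the \emph{backbone}. For a cluster $A$ and a state $\sigma$, let $\mu_A(\sigma)$ be the total weight of the extensions to the subtree of $A$ and the edge $e_A$, given that the backbone end of $e_A$ has state $\sigma$. Those that mutate on an internal edge other than $e_A$ weigh $\Ot(\lambda^K)$. In the others, the interior nodes of the subtree have a common state $\tau$. Suppose that $A$ has $u$ taxa in state $+$. The pendant edges then contribute, up to a factor $1+\Ot(\lambda)$, a weight $\lambda^u$ if $\tau=-$, a weight $\lambda^{Q-u}$ if $\tau=+$, and a weight $\lambda^Q$ otherwise. There is an additional factor $\xi_{e_A}$ if $\tau\ne\sigma$. Hence
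\[
\mu_A(-)=\lambda^u\theta^{[u=Q]}(1+\Ot(\lambda)),\qquad\mu_A(+)=\lambda^{Q-u}\theta^{[u=0]}(1+\Ot(\lambda)),
\]
and $\mu_A(\sigma)=\Ot(\lambda^Q)\le\lambda^{Q/2+1}$ for every other state $\sigma$.

Multiplying over the $S$ clusters, we see that the backbones that are all $-$ or all $+$ give the stated expression. Each other constant backbone gives at most $\lambda^{n/2+S}$. The non-constant backbones have total weight $\Ot(\lambda^K)$, and each is multiplied by at most $\prod_A\max_\sigma\mu_A(\sigma)$. This maximum is $\lambda^{Q/2}(1+\Ot(\lambda))$ if $u=Q/2$, and at most 2 for the exceptional clusters. So the non-constant backbones contribute $\lambda^{n/2}\Ot(\lambda^{K-kQ^2/2})=\lambda^{n/2}\Ot(\lambda)$.
\end{proof}

The numbers $a$ and $b$ depend only on $f$ and the placement $\pi$ of $T$. We write $\psi_f(\pi)=\ln(\theta^a+\theta^b)$.

Fix a pattern $P=\{(x_i,j_i):i\in[k]\}$. In every zone, call half of the rows \emph{high} and the others \emph{low}. Do this so that, in the zone of $x_i$, the row of $x_i$ and the anchor row are low, while in the spare zone the anchor row is high. Let $f_0$ be $+$ on high rows and $-$ on low rows. A \emph{probe} for $i$ is a set with one taxon from each low row in the zone of $x_i$, which contains $x_i$ and the anchor of column $j_i$. If $\pi(x_i)=j_i$, then exactly one probe for $i$ lies inside a cluster. Otherwise none does.

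Let $B=(B_1,\dots,B_k)$ be a tuple of probes and let $J\subseteq[k]$. Obtain $f_{B,J}$ from $f_0$ by switching the taxa in $\bigcup_{i\in J}B_i$ to $+$, and the first $|J|Q/2\le s$ anchors of the spare zone to $-$. At most $kQ$ taxa are switched and half of $X$ is still $+$, so Lemma \ref{lem:balanced} applies. Every zone has a high row that is left untouched, so $b=0$. If $H$ is the set of indices $i$ for which $B_i$ lies inside a cluster, then $a=|J\cap H|$. Therefore
\[
\sum_{J\subseteq[k]}(-1)^{|J|}\psi_{f_{B,J}}(\pi)=\begin{cases}\kappa&\text{if }H=[k],\\0&\text{otherwise,}\end{cases}\qquad\text{where }\kappa=\sum_{J\subseteq[k]}(-1)^{|J|}\ln(1+\theta^{|J|}).
\]
Since $k\ge2$, we have $\sum_J(-1)^{|J|}|J|=0$. So we may replace $\theta^{|J|}$ by $\theta^{-|J|}$ in $\kappa$, which shows that $\kappa\ge\ln2-2^k/\theta>1/2$. Summing over all $B$ gives
\begin{equation}\label{eq:signed}
\sum_B\sum_J(-1)^{|J|}\psi_{f_{B,J}}(\pi)=\kappa\,[\pi\text{ matches }P].
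\end{equation}

It remains to remove the signs. Let $G$ be the group of permutations of $X$ that preserve every row and fix all anchors. It acts transitively on placements, so the sum of $\psi_f(\pi)$ over a $G$-orbit of characters does not depend on $\pi$. As $f_0$ is $G$-invariant, every member of the orbit of $f_{B,J}$ differs from $f_0$ on at most $kQ$ taxa. Such a character satisfies the conditions of Lemma \ref{lem:balanced}, and the orbit can be listed in time $\Ot(1)$.

We can now define $\cD$. For every pattern in the list, every $B$ and every $J$, we add $f_{B,J}$ if $|J|$ is odd, and we add all \emph{other} members of its orbit if $|J|$ is even. Then $|\cD|=\Ot(1)$, and by (\ref{eq:signed})
\begin{equation}\label{eq:total}
\sum_{f\in\cD}\psi_f(\pi)=\text{constant}-\kappa\cost(\pi).
\end{equation}

\begin{Theorem}\label{thm:ml}
For every fixed $r\ge2$, Theorem \ref{thm:mp} also holds for \textsc{Maximum Likelihood} under the symmetric model on $r$ states.
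\end{Theorem}

\begin{proof}
Let $T$ be a solution and let $\xi$ be optimal for $T$. By Lemmas \ref{lem:reg} and \ref{lem:clustered}, the pair $(T,\xi)$ is regular and clustered. Let $\pi$ be its placement and let $\pi^*$ have minimum cost. Relabel the leaves by an element of $G$ that takes $\pi$ to $\pi^*$, keeping the edge parameters. This gives a regular clustered pair $(T^*,\xi^*)$. Apart from the test characters, the data set is $G$-invariant. By Lemma \ref{lem:balanced} and (\ref{eq:total}),
\[
\cL(T^*,\xi^*)-\cL(T,\xi)=4\kappa\,(\cost(\pi)-\cost(\pi^*))+\Ot(\lambda).
\]
The left side is at most 1 and $4\kappa>2$, so $\cost(\pi)=\cost(\pi^*)$. Since $m=\Lambda^{O(k)}$, the problem simulates placements, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{Discussion: linear programs, easy cases and open problems}\label{sec:disc}

\subsection{Linear programming formulations}

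The \emph{extension complexity} of a polytope is the least number of facets of a polytope that has it as an affine image. It measures the size of the smallest exact linear programming formulation.

\begin{Corollary}
For infinitely many $n$, the parsimony polytope $\conv\{\ell(T)\}$ has extension complexity at least $n^{0.58n}$.
\end{Corollary}

\begin{proof}
Call this complexity $E$. By Lemma \ref{lem:face}, each non-empty polytope $\conv\{yy^\top:y\in Y_V\}$ is an affine image of a face, so it has complexity at most $E$. By Balas' theorem \cite{Balas}, the convex hull of their union has complexity at most $|\cV|(E+1)$. This hull is $\conv\{yy^\top:y\in\{0,1\}^N\}$, whose complexity is at least $1.5^N$ by a theorem of Kaibel and Weltge \cite{KW}. Now use $\log_21.5>0.584$ and (\ref{eq:gamma}) with $\gamma_d<1.005$.
\end{proof}

\subsection{What remains single-exponential}

If the score of a tree is a sum of weights of the sets cut off by its edges, a standard recursion over subsets finds the optimum in time $O^*(3^n)$. This covers \textsc{Maximum Compatibility} on two-state characters, so Theorem \ref{thm:mc} does need more states. It also covers the question whether \emph{all} characters can be convex on one tree, since a character is convex exactly when no edge lies on the subtrees of two of its states. Theorem \ref{thm:dp} shows that no recursion of this kind exists for parsimony, even with two states.

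\subsection{Open problems}

For parsimony and compatibility our bounds meet the running time of exhaustive search. For likelihood they do so only up to the constant in the exponent, because optimising the parameters of a fixed tree is itself difficult \cite{FAG}. Rounding each $\xi_e$ up to a multiple of $1/(2\rho nm)$ does not decrease any $Z_f$, and by (\ref{eq:prob}) it lowers $\cL$ by less than 1. So a grid search takes time $(nm)^{O(n)}$, which is $n^{O(n)}$ for polynomial $m$. We do not know whether $n^{(1+o(1))n}$ can be achieved.

Theorems \ref{thm:mp}, \ref{thm:mc} and \ref{thm:ml} are reductions, and we do not know whether they have converses. Would a faster algorithm for \MS\ give a faster algorithm for parsimony? Finally, our data sets are long. Does the barrier for parsimony already appear with $n^{1+o(1)}$ characters?

\end{document}
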